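\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}

\begin{document}

\title[IBP formulas with bounded weights]{Integration by parts formulas for killed diffusions: Bounded weights in any dimension and the Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a uniformly elliptic diffusion in $\R^d$, killed when it leaves an open set with uniformly thick complement, for instance a bounded Lipschitz domain. We construct a Bismut-Elworthy-Li formula, and an integration by parts formula in the terminal variable, whose weights are bounded and can be simulated without bias at bounded expected cost. The former only requires a bounded measurable drift and a Dini continuous diffusion matrix. In $C^{1,\mathrm{Dini}}$ domains both weights have the optimal size $t^{-1/2}$ up to the boundary, and for smooth data we obtain formulas of every order. We also determine the exact regularity threshold for the Bismut-Elworthy-Li formula: the Dini condition is necessary for any algorithm when $d\geq2$, whereas measurability is enough on a half-line.
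\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a weak solution of the $d$-dimensional stochastic differential equation
\begin{equation}\label{sde}
X_t=x+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,
\end{equation}
where $b$ is bounded and $a=\sigma\sigma^\top$ is bounded and uniformly elliptic. Given an open set $D\subset\R^d$, we write $\tau=\inf\{t\geq0:X_t\notin D\}$ and $P_tf(x)=\E[f(X_t)\I_{\{\tau>t\}}]$. Our subject is integration by parts (IBP) for the two quantities
\begin{equation}\label{two}
\E[\nabla f(X_t)\I_{\{\tau>t\}}]\qquad\text{and}\qquad\nabla_x\E[f(X_t)\I_{\{\tau>t\}}].
\end{equation}
We want to write each of them as $\E[f(Y)H]$, where the pair $(Y,H)$ does not depend on $f$ and is generated exactly by a finite algorithm. For the second quantity, such an identity is called a Bismut-Elworthy-Li (BEL) formula.

Frikha, Kohatsu-Higa and Li \cite{FKL} solved this problem for $d=1$, $D=(L,\infty)$ and coefficients in $\mathscr C_b^\infty$. Their weights are built on a Markov chain derived from the reflection principle. They belong to $\mathbb L^p$ for $p<2$, and for every finite $p$ after importance sampling. The multidimensional case is raised as a question in the conclusion of \cite{FKL}, for geometries in which a reflection principle is available. Related one-dimensional results are found in \cite{CR,FKL0,FKL2}, and an expansion based on reflection in a hyperplane in \cite{ABI}. In higher dimension, derivative formulas for killed processes are due to Thalmaier \cite{Th}, Crisan and Kohatsu-Higa \cite{CK}, Wang and Zhao \cite{WZ} and Ishitani \cite{Ish}, among others. They are expressed through the diffusion itself, or a reflected version of it, and do not by themselves give a finite unbiased algorithm. Without boundary, unbiased estimators were developed in \cite{BK,AK,HTT}. Recently, Blanchet, Jin and Liu \cite{BJL} obtained exact samplers in $\R^d$ with finite expected cost, for time dependent coefficients in $\mathscr C^1_b$.

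We obtain both formulas in every dimension, with \emph{bounded} weights and with an expected cost that is bounded uniformly in $x$ and $t\leq T$. The only geometric requirement is that the complement of $D$ be uniformly thick, so that corners and fractal boundaries are allowed. The BEL formula holds for measurable $b$ and Dini continuous $a$. The formula for the first quantity in \eqref{two} holds, for instance, if $a\in\mathscr C^2_b$ and $b\in\mathscr C^1_b$, and its weight is at most $Ct^{-1/2}$. The BEL weight satisfies the same optimal bound, up to the boundary, when $D$ is of class $C^{1,\mathrm{Dini}}$. For smooth data we treat derivatives of all orders.

The Dini condition turns out to be the exact threshold. If $d\geq2$ and $\omega$ is any modulus of continuity that is not Dini, then no algorithm based on pointwise evaluations of $a$ has bounded weights and bounded expected cost on the class of matrices with modulus $\omega$. On a half-line, which is the setting of \cite{FKL}, the BEL formula needs no continuity at all.

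Our approach is to sample a parametrix series, as in \cite{BK}, with intermediate points drawn from Gaussian bridges, as in \cite{BJL}. We use two parametrices. The first contains the half-space crossing probability familiar from the corrected Euler schemes of Baldi \cite{Ba} and Gobet \cite{Go}. The second is a randomized version of the walk on heat balls, see Deaconu and Herrmann \cite{DH}. Walks of this kind are usually stopped near the boundary, which creates a bias. We show instead that the walk contracts an explicit function vanishing at the boundary, in the spirit of the strong barriers of Ancona \cite{An} and of the analysis of Binder and Braverman \cite{BB}. A Bernoulli factory, a tool also used in \cite{BJL}, then converts contraction in mean into an almost sure bound. Heat kernel inequalities of the shape obtained below are well known in analysis, see e.g.\ \cite{CKP,DKL}. The point here is that they hold almost surely for an unbiased estimator.

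Section \ref{sec:prel} contains the assumptions and two sampling lemmas. In Section \ref{sec:rep} we represent the killed transition density and its gradient (Theorem \ref{th:rep}). The first quantity in \eqref{two} is treated in Section \ref{sec:ibp} (Theorem \ref{th:ibp}). Section \ref{sec:bel} gives the BEL formula and its extensions (Theorems \ref{th:bel}, \ref{th:1d} and \ref{th:high}). The necessity of the Dini condition is proved in Section \ref{sec:nec} (Theorem \ref{th:nec}). The kernel estimates and the proof of Theorem \ref{th:1d} are collected in the appendix.

\subsection*{Notations}
The horizon $T$ and a constant $\Lambda\geq1$ are fixed. We denote by $\cA$ the set of symmetric matrices with $\Lambda^{-1}I\leq A\leq\Lambda I$, and by $\Gamma_A(t,\cdot)$ the centered Gaussian density with covariance $tA$. We set $g=\Gamma_I$, $g_t=g(8\Lambda t,\cdot)$ and $A:B=\operatorname{tr}(AB)$. The position relative to the boundary is measured by
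\[
\delta(x)=\operatorname{dist}(x,D^c),\qquad \ell_t(x)=\delta(x)\wedge\sqrt t,\qquad h_t(x)=\ell_t(x)/\sqrt t .
\]
Functions on $D$ are extended by zero. For kernels on $D$ we write
\[
(F(s)\circ G(s'))(x,y)=\int_DF(s,x,z)G(s',z,y)\,dz,\qquad (F*G)(t)=\int_0^tF(t-s)\circ G(s)\,ds,
\]
also when $F$ does not depend on $x$. The space $\mathscr C^k_b$ consists of bounded functions with bounded continuous derivatives up to order $k$. Unless otherwise stated, the positive constants $c,C$ depend only on $d$, $T$ and the bounds and moduli in the assumptions.

\section{Preliminaries}\label{sec:prel}

\subsection{Assumptions and basic definitions}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Thus $\omega(r)/r$ is nonincreasing and $\omega(\lambda r)\leq(1+\lambda)\omega(r)$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$, that is, if
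\[
k(s):=\omega(\sqrt s)/s
\]
is integrable at $0$. Note that $s^{-1/2}\leq Ck(s)$ for $s\leq1$.

\subsection*{Assumption (H)}
\begin{itemize}
\item[(i)] The coefficients are measurable, $b$ is bounded and $a(x)\in\cA$ for all $x\in\R^d$.
\item[(ii)] One has $|a(x)-a(y)|\leq\omega(|x-y|)$ for a Dini modulus $\omega$.
\end{itemize}
Equation \eqref{sde} is then well posed in law, and (i) is enough for this when $d=1$, see \cite[Chapter 7]{SV}. The next assumption is only used for derivatives in the terminal variable.

\subsection*{Assumption (H*)} The matrix $a$ is Lipschitz, and the distributional divergence of $\tilde b:=b-\frac12\dv a$ is a bounded function.

\medskip
The domain will satisfy one of the following two conditions.

\subsection*{Assumption (D0)} There is $\eta>0$ such that, for $A\in\cA$ and $y\in D$ with $\delta(y)\leq1$, a Brownian motion with covariance $A$ started at $y$ leaves $D$ by time $\delta(y)^2$ with probability at least $\eta$.

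\subsection*{Assumption (D1)} One has $D=\{\rho>0\}$, where $\rho\in\mathscr C^1_b(\R^d)\cap\mathscr C^2(D)$, the gradient $\nabla\rho$ has modulus $C\omega$, and on $D$
\[
c(\delta\wedge1)\leq\rho\leq C(\delta\wedge1),\qquad \rho+|\nabla\rho|\geq c,\qquad|\nabla^2\rho|\leq C\omega(\rho)/\rho .
\]

Looking at the position at time $\delta(y)^2$, one sees that \A{D0} holds whenever $|B(z,r)\setminus D|\geq cr^d$ for $z\in\partial D$ and $r\leq1$. This covers all convex domains and all bounded Lipschitz domains. Condition \A{D1} holds for $\R^d$, for half-spaces (take $\rho=\tanh(x_1-L)$), and for bounded $C^{1,\mathrm{Dini}}$ domains (truncate the regularized distance of \cite{Li}).

Our cost model is close to that of \cite{BJL}. An algorithm works with real numbers and knows finitely many constants determined by the bounds and moduli in the assumptions. It pays one unit for an arithmetic operation, a comparison, an elementary function, a uniform or Gaussian draw, or a draw from the density proportional to $k$ on a fixed interval $(0,t_0)$. The last is a scaled Beta law in the H\"older case. It also pays one unit to evaluate the data at a point. The data are $a,b,\omega$, together with $\delta$ under \A{D0}, with $\rho,\nabla\rho,\nabla^2\rho$ under \A{D1}, and with $\dv a,\dv\tilde b$ under \A{H*}.

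\begin{definition}
A family of random variables is \emph{simulable} if a single algorithm generates each member from its index, with an expected cost bounded by a constant $C$. Given a function $v\geq0$, a kernel $R(t,x,y)$ belongs to $\bS(v)$ if there are a constant $\kappa$ and a simulable family $\widehat R(t,x,y)$, $t\in(0,T]$, $x,y\in D$, such that
\[
\E[\widehat R(t,x,y)]=R(t,x,y),\qquad|\widehat R(t,x,y)|\leq Cv(t,x,y)\,g(\kappa t,x-y)\quad a.s.
\]
\end{definition}

Such estimators can be composed. Let $R_i\in\bS(v_i)$, $i=1,2$, with a common $\kappa$. Draw $z$ from the Gaussian density proportional to $g(\kappa s,x-z)g(\kappa s',z-y)$, and divide the product of conditionally independent estimators $\widehat R_1(s,x,z)\widehat R_2(s',z,y)$ by this density. The result is unbiased for $R_1(s)\circ R_2(s')$ and is bounded by
\begin{equation}\label{comp}
C\sup_z\{v_1(s,x,z)v_2(s',z,y)\}\,g(\kappa(s+s'),x-y).
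\end{equation}

\subsection{Two sampling lemmas}
We use the following theorem of Huber \cite{Hu}. Let $M>1$ and $\eps\in(0,1)$. There is an algorithm which turns independent coins of unknown parameter $u\leq(1-\eps)/M$ into a coin of parameter $Mu$, using at most $9.5M/\eps$ coins on average and a bounded number of operations per coin.

\begin{lem}\label{lem:flat}
Let $(w,\xi)$ be a random pair with $w\in\mathbb C$, $|w|\leq M$ and $\E|w|\leq(1-\eps)M'$. From independent copies of it one can generate $(\bar w,\bar\xi)$ such that $|\bar w|\leq M'$ and $\E[\bar wF(\bar\xi)]=\E[wF(\xi)]$ for all bounded measurable $F$. The expected number of copies and operations is at most $C(1+M/(\eps M'))$.
\end{lem}
\begin{proof}
We may assume $M>M'$. Accepting a copy with probability $|w|/M$ gives a coin of parameter $u=\E|w|/M$. Generate a coin of parameter $Mu/M'$. If it shows $0$, set $\bar w=0$. Otherwise draw new copies until one is accepted, and return $(M'w/|w|,\xi)$. The identity follows at once, and the second stage uses at most $M/M'$ copies on average.
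\end{proof}

\begin{lem}\label{lem:neu}
Let $(w,\theta')$ be a simulable family indexed by $\theta\in E$, with values in $\mathbb C\times E$. Set $KF(\theta)=\E[wF(\theta')]$ and $\bar KF(\theta)=\E[|w|F(\theta')]$. Let $V>0$ be computable at bounded cost and assume that, for a fixed integer $m$,
\[
|w|V(\theta')\leq CV(\theta)\quad a.s.,\qquad \bar K^mV\leq V/4 .
\]
Then there is a simulable family $(\mathsf W,\Theta)$ with $|\mathsf W|V(\Theta)\leq C'V(\theta)$ and $\E[\mathsf WF(\Theta)]=\sum_{n\geq0}K^nF(\theta)$ whenever $F/V$ is bounded.
\end{lem}
\begin{proof}
Let $(w^{(j)},\theta^{(j)})$ be the product of the weights and the final state after $j$ steps. The variable $w^{(m)}V(\theta^{(m)})/V(\theta)$ is bounded by $C^m$ and its modulus has mean at most $1/4$. Lemma \ref{lem:flat} replaces it by a weight of modulus at most $1/2$. Iterating this new transition from $\theta_0=\theta$ gives a Markov chain $(\theta_i)$ with weights $(\bar w_i)$. Draw $N$ with $\P(N=n)=2^{-n-1}$, $n\geq0$, and $J$ uniform on $\{0,\dots,m-1\}$. From $\theta_N$ run $J$ original steps, with outcome $(w^{(J)},\Theta)$, and put
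\begin{equation}\label{weight}
\mathsf W=2m\,\frac{V(\theta)}{V(\theta_N)}\,w^{(J)}\prod_{i=1}^N(2\bar w_i).
\end{equation}
The bound is clear, and the event $\{N=n,J=j\}$ contributes $K^{nm+j}F(\theta)$ to the expectation. The expected cost is bounded by Wald's identity.
\end{proof}

\section{Markov chain representation of the killed density}\label{sec:rep}

With the adjoint operator in mind, we allow in this section a bounded measurable potential $\nu$, which is added to the data. Thus
\[
\cL=\tfrac12a:\nabla^2+b\cdot\nabla+\nu,\qquad e_t=\exp\int_0^t\nu(X_s)\,ds,\qquad P_tf(x)=\E[e_tf(X_t)\I_{\{\tau>t\}}].
\]

\begin{theorem}\label{th:rep}
Assume \A{H}, and either \A{D0} or \A{D1}. Then $P_t$ has a density $p(t,x,y)$, the functions $p$ and $\nabla_xp$ are continuous on $(0,T]\times D\times D$, and
\[
p\in\bS\big(h_t(x)^\gamma h_t(y)^\gamma\big),\qquad\nabla_xp\in\bS\big(t^{-1/2}h_t(x)^{\gamma-1}h_t(y)^\gamma\big).
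\]
Under \A{D0}, the exponent $\gamma\in(0,1)$ depends only on $d,\Lambda,\eta$. Under \A{D1}, one has $\gamma=1$ and the conclusions extend to $x\in\overline D$.
\end{theorem}

Drawing $Y$ from the density $g(\kappa t,x-\cdot)$ and setting $H=\widehat p(t,x,Y)/g(\kappa t,x-Y)$ gives the following.

\begin{corol}\label{cor:law}
Under the same assumptions, there is a simulable family $(Y,H)$, indexed by $(t,x)$, such that $|H|\leq Ch_t(x)^\gamma$ and $P_tf(x)=\E[f(Y)H]$ for all measurable $f$ of polynomial growth.
\end{corol}

\subsection{Two parametrices}
We first isolate what the proof requires. Let $t_0\leq1$ be a constant. For given $(t,x,y)$, denote the Gaussian bridge density by $\mathfrak b_s(z)=g_{t-s}(x-z)g_s(z-y)/g_t(x-y)$.

\begin{definition}
Let $Z\geq0$ and $V>0$ be functions on $(0,t_0]\times D\times D$ such that $V,Z,\partial_tZ,\nabla_xZ,\nabla_x^2Z$ are continuous and computable at bounded cost. Set $\Phi=(\cL_x-\partial_t)Z$. The pair $(Z,V)$ is \emph{admissible with exponent $\gamma$} if the following hold.
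\begin{itemize}
\item[(A1)] For $f\in\mathscr C_c(D)$, $\int Z(t,\cdot,y)f(y)dy\to f$ locally uniformly as $t\downarrow0$. For $x,y$ in a compact subset of $D$, one has $V\geq c'g_t(x-y)$ and $|\Phi|\leq k'(t)g_t(x-y)$, where $c'>0$ and $k'\in L^1(0,t_0)$ may depend on that subset.
\item[(A2)] $\ell_t(x)^{-1}Z+|\nabla_xZ|\leq CV$ and $V\leq C\ell_t(x)^{-1}h_t(x)^\gamma h_t(y)^\gamma g_{2t}(x-y)$.
\item[(A3)] There are probability densities $k_y$ on $(0,t_0)$, which can be sampled at bounded cost and depend continuously on $y$ in $L^1$, such that for $0<s<t$
\[
V(t-s,x,z)|\Phi(s,z,y)|\leq CV(t,x,y)\,(k_y(s)+k_y(t-s))\,\mathfrak b_s(z).
\]
\item[(A4)] $V*|\Phi|^{*m}\leq V/4$ for a fixed integer $m$.
\end{itemize}
\end{definition}

Under \A{D1}, let $\mathfrak m=a\nabla\rho\cdot\nabla\rho+\rho^2$, which is bounded away from $0$ on $\overline D$.

\begin{lem}\label{lem:smooth}
Assume \A{H} and \A{D1}. For $t_0$ small enough, the following pair is admissible with exponent $1$:
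\[
Z(t,x,y)=\Gamma_{a(y)}(t,x-y)\Big(1-\exp\Big(-\frac{2\rho(x)\rho(y)}{t\,\mathfrak m(y)}\Big)\Big),\qquad V(t,x,y)=\frac1{\sqrt t}\Big(1\wedge\frac{\rho(y)}{\sqrt t}\Big)g_t(x-y).
\]
\end{lem}

Under \A{D0}, we cut the Gaussian kernel off before it reaches the boundary. Since $\Gamma_A(s,z)\leq C(\sqrt s+|z|)^{-d}$, there is $C_0$ such that $\Gamma_A(s,z)\geq C_0r^{-d}$ implies $s\leq r^2$ and $|z|\leq r/2$, for all $A\in\cA$ and $r>0$. Let $U$ have the density $30(u-1)^2(2-u)^2$ on $[1,2]$, and define the piecewise polynomial $\mathscr C^3$ function $F_r(v)=\E[(v-C_0Ur^{-d})_+]$. Finally, put
\[
r(y)=\ell_{t_0}(y),\qquad R=\frac{r(y)}{r(x)},\qquad\vartheta=\frac t{r(x)^2},\qquad v_1=\frac{(1\wedge R)^3}{\sqrt t},\qquad v_2=\frac{R^\gamma(\vartheta^{1/2}\wedge\vartheta^{-\gamma})}{r(x)} .
\]

\begin{lem}\label{lem:rough}
Assume \A{H} and \A{D0}. There is $\gamma=\gamma(d,\Lambda,\eta)>0$ such that, for $t_0$ small enough,
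\[
Z(t,x,y)=F_{r(y)}\big(\Gamma_{a(y)}(t,x-y)\big),\qquad V(t,x,y)=(v_1+v_2)\,g_t(x-y)
\]
is admissible with exponent $\gamma$. Moreover, \textup{(A3)} and \textup{(A4)} remain true if $V$ is replaced by $V^\sharp(t,y)=t^{-1/2}h_t(y)^\gamma$ and $\mathfrak b_s(z)$ by $g_s(z-y)$.
\end{lem}

These two lemmas are proved in Sections \ref{app:smooth} and \ref{app:rough}.

\subsection{Proof of Theorem \ref{th:rep}}
Let $(Z,V)$ be one of the two pairs. In Steps 1 to 3, $t\leq t_0$.

\emph{Step 1: The Markov chain.} The state is $\theta=(t,y)$, and $x$ is a parameter. Draw $s'$ from $k_y$. If $s'<t$, choose $s=s'$ or $s=t-s'$ with equal probabilities, draw $z$ from $\mathfrak b_s$, and set
\begin{equation}\label{step}
\theta'=(t-s,z),\qquad w=\frac{2\Phi(s,z,y)}{(k_y(s)+k_y(t-s))\,\mathfrak b_s(z)} .
\end{equation}
If $s'\geq t$ or $z\notin D$, set $w=0$ and $\theta'=\theta$. Then $KF=F*\Phi$ and $\bar KF=F*|\Phi|$. By (A3) and (A4), Lemma \ref{lem:neu} provides $\mathsf W$ and $\Theta=(t',y')$ with $t'\leq t$. The variables $\mathsf WZ(t',x,y')$ and $\mathsf W\nabla_xZ(t',x,y')$ have means
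\begin{equation}\label{series}
\tilde p=\sum_{n\geq0}Z*\Phi^{*n},\qquad\tilde p_1=\sum_{n\geq0}(\nabla_xZ)*\Phi^{*n}.
\end{equation}
As $\ell_{t'}(x)\leq\ell_t(x)$, they are bounded by $C\ell_t(x)V$ and $CV$ respectively, and so are the corresponding series of absolute values. By (A2) these are the required bounds.

\emph{Step 2: Regularity.} If $F$ is continuous and $|F|\leq CV$, then $F*\Phi$ is continuous. Indeed, along a convergent sequence of points $(t,x,y)$ the integrands converge almost everywhere, and their majorants in (A3) converge in $L^1(ds\,dz)$. By (A4) the series \eqref{series} converge locally uniformly, so their sums are continuous. Integrating $\tilde p_1$ along segments and using Fubini's theorem gives $\tilde p_1=\nabla_x\tilde p$. For the pair of Lemma \ref{lem:smooth}, the functions $Z,\nabla_xZ,V$ and the properties (A2)--(A4) extend to $x\in\overline D$, and hence so do Steps 1 and 2.

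\emph{Step 3: Identification.} Let $D'=\{y:\delta(y)>1/j,\ |y|<j\}$ contain $x$. Let $\tau'$ be its exit time and $\mu_t(dy)=\E[e_t;X_t\in dy,\ \tau'\geq t]$. For $f\in\mathscr C_c(D)$, apply It\^o's formula to $e_s\int Z(t-s,X_s,y)f(y)dy$ up to time $(t-\eps)\wedge\tau'$, and let $\eps\downarrow0$ using (A1). This shows that $\mu_t$ has a density $p'(t,\cdot)$, which satisfies almost everywhere
\begin{equation}\label{duh}
p'(t,y)=Z(t,x,y)-\E[e_{\tau'}Z(t-\tau',X_{\tau'},y);\tau'<t]+(p'*\Phi)(t,y).
\end{equation}
Since $Z\geq0$ and $p'$ vanishes outside the compact set $\overline{D'}$, (A1) and (A2) give $p'\leq Cg_{2t}(x-y)+p'*(k'g_\cdot)$. Choose $\lambda$ with $\int e^{-\lambda s}k'(s)ds\leq1/2$. The $n$-fold convolution of $k'$ then has integral at most $e^{\lambda t_0}2^{-n}$ on $(0,t_0)$. Iterating the inequality, with a remainder that tends to $0$ in $L^1(dy)$, yields $p'\leq C'g_{2t}(x-y)$. In fact $Z\leq\Gamma_{a(y)}\leq Cg_t$ for both parametrices, so the same argument gives $p'\leq C'g_t(x-y)$. Hence $p'\leq C''V$ by (A1), with $C''$ depending on $D'$.

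It follows from (A4) that $p'*\Phi^{*n}\to0$. We may therefore iterate \eqref{duh}, the use of Fubini's theorem being justified by Step 1, and obtain
\[
p'(t,y)=\tilde p(t,x,y)-\E[e_{\tau'}\tilde p(t-\tau',X_{\tau'},y);\tau'<t].
\]
For $f\in\mathscr C_c(D)$, we have $|\int\tilde p(s,z,y)f(y)dy|\leq Ch_s(z)^\gamma\int g_{2s}(z-y)|f(y)|dy$. This tends to $0$ as $j\to\infty$, uniformly in $s\leq t_0$ and $z\in\partial D'$. Since $\{\tau'\geq t\}$ increases to $\{\tau>t\}$, we conclude that $\tilde p$ is the density of $P_t$.

\emph{Step 4: Larger times.} For $t_0<t\leq T$, write $p(t)=p(t/n)\circ\dots\circ p(t/n)$ with $n=\lceil T/t_0\rceil$, let $\nabla_x$ act on the first factor, and use \eqref{comp}.\qed

\section{The IBP formula in the terminal variable}\label{sec:ibp}

From now on, $\cL$, $P_t$ and $p$ refer to the case $\nu=0$.

\begin{theorem}\label{th:ibp}
Assume \A{H}, \A{H*}, and either \A{D0} or \A{D1}. There is a simulable family $(Y,H)$, indexed by $(t,x)\in(0,T]\times D$, such that for all $f\in\mathscr C^1_b(D)$
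\[
\E[\nabla f(X_t)\I_{\{\tau>t\}}]=\E[f(Y)H],\qquad|H|\leq Ct^{-1/2}h_t(x)^\gamma\leq Ct^{-1/2}.
\]
Under \A{D1}, it is enough that $f$ and $\nabla f$ have polynomial growth. In both cases, $\nabla_yp\in\bS(t^{-1/2}h_t(x)^\gamma h_t(y)^{\gamma-1})$.
\end{theorem}

\begin{proof}
\emph{Step 1: Duality.} We have $\cL=\frac12\dv(a\nabla)+\tilde b\cdot\nabla$, whose adjoint is
\[
\cL^*=\tfrac12a:\nabla^2+(\dv a-b)\cdot\nabla-\dv\tilde b .
\]
Theorem \ref{th:rep} applies to $\cL^*$ and gives a kernel $p^*$. Let $D'\Subset D$ be smooth, $f_1,f_2\in\mathscr C_c(D')$, $q>d+1$ and $\lambda>\|\dv\tilde b\|_\infty$. The equations $(\lambda-\cL)u_1=f_1$ and $(\lambda-\cL^*)u_2=f_2$ have solutions in $W^{2,q}\cap W^{1,q}_0(D')$ by \cite[Theorem 9.15]{GT}, and Green's formula gives $\int u_1f_2=\int u_2f_1$. By the It\^o-Krylov formula \cite[Section 2.10]{Kr}, $u_1$ and $u_2$ are the Laplace transforms of the corresponding semigroups killed outside $D'$. Letting $D'\uparrow D$, inverting the transform and using continuity, we get $p(t,x,y)=p^*(t,y,x)$. This proves the last assertion.

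\emph{Step 2: Integration by parts.} The function $p(t,x,\cdot)$ is of class $\mathscr C^1$ and tends to $0$ at $\partial D$ and at infinity. Hence $(p-\eps)_+$ is Lipschitz with compact support in $D$. Integrating by parts against it and letting $\eps\downarrow0$, we obtain
\begin{equation}\label{ibp}
\E[\nabla f(X_t)\I_{\{\tau>t\}}]=-\int_Df(y)\nabla_yp(t,x,y)\,dy,
\end{equation}
provided that $f\nabla_yp$ is integrable. Under \A{D1} this holds by Step 1, and we conclude as in Corollary \ref{cor:law}.

\emph{Step 3: Rough domains.} Under \A{D0} the function $h_t^{\gamma-1}$ need not be integrable, so we integrate in $y$ before sampling. Let $t\leq t_0$, and let $Z,\Phi$ be given by Lemma \ref{lem:rough} for $\cL^*$. Denote by $\nabla_1$ the gradient in the first space variable. By \eqref{Zr} below,
\[
|\nabla_1Z(t,y,x)|\leq Ct^{-1/2}g_t(y-x)\I_{\{t\leq r(x)^2\}}\leq CV^\sharp(t,x)g_t(y-x).
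\]
Since $\sum_nV^\sharp*|\Phi|^{*n}\leq CV^\sharp$, the series \eqref{series} shows that $\nabla_yp(t,x,\cdot)$ is integrable. It also shows that \eqref{ibp} equals $\sum_n(S_f*\Phi^{*n})(t,x)$, where $S_f(t,x)=-\int f(y)\nabla_1Z(t,y,x)dy$.

Run the chain \eqref{step} from $(t,x)$, with $\mathfrak b_s$ replaced by the density $g_s$ centered at the current point. Lemma \ref{lem:neu} applies with $V^\sharp$ and gives $\mathsf W$ and $\Theta=(t',x')$. Draw $Y$ from $g_{t'}(\cdot-x')$ and set
\[
H=-\mathsf W\,\nabla_1Z(t',Y,x')/g_{t'}(Y-x').
\]
Then the formula holds and $|H|\leq CV^\sharp(t,x)$. For $t>t_0$, write $P_t=P_{t-t_0/2}P_{t_0/2}$ and use Corollary \ref{cor:law} for the first factor.
\end{proof}

\section{Bismut-Elworthy-Li formulas}\label{sec:bel}

\subsection{The first order formula}

\begin{theorem}\label{th:bel}
Assume \A{H}, and either \A{D0} or \A{D1}. There is a simulable family $(Y,H)$, indexed by $(t,x)\in(0,T]\times D$, such that for all measurable $f$ of polynomial growth
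\[
\nabla_x\E[f(X_t)\I_{\{\tau>t\}}]=\E[f(Y)H],\qquad|H|\leq Ct^{-1/2}h_t(x)^{\gamma-1}.
\]
Under \A{D1}, the formula holds for all $x\in\overline D$, with $|H|\leq Ct^{-1/2}$.
\end{theorem}
\begin{proof}
Theorem \ref{th:rep} allows us to differentiate $\int p(t,x,y)f(y)dy$ under the integral. Draw $Y$ from $g(\kappa t,x-\cdot)$ and set $H=\widehat{\nabla_xp}(t,x,Y)/g(\kappa t,x-Y)$.
\end{proof}

Any representation of $\partial_{x_i}P_tf(x)$ satisfies $\E|H|\geq M_*:=\|\partial_{x_i}p(t,x,\cdot)\|_{L^1}$. This lower bound can be approached in the supremum norm.

\begin{corol}
Fix $t,x,i$ and $M>M_*$. There is an algorithm with finite expected cost that returns $(Y,H)$ with $|H|\leq M$ and $\partial_{x_i}P_tf(x)=\E[f(Y)H]$ for all bounded measurable $f$.
\end{corol}
\begin{proof}
Given $Y$, average $n$ conditionally independent copies of the $i$-th component of the weight in Theorem \ref{th:bel}. The mean absolute value of the average is at most $M_*+n^{-1/2}\|H\|_\infty$. Take $n$ large and apply Lemma \ref{lem:flat}.
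\end{proof}

\begin{remark}
For Brownian motion in $\R^d$ one has $M_*=\sqrt{2/(\pi t)}$, so the rate $t^{-1/2}$ in Theorems \ref{th:ibp} and \ref{th:bel} is optimal. In a planar wedge of angle $\theta>\pi$, $P_t1$ is of order $\delta^{\pi/\theta}$ on the bisector near the vertex. Hence $\gamma=1$ is impossible under \A{D0} alone. Neither theorem requires $f$ to vanish at the boundary.
\end{remark}

In the geometry of \cite{FKL}, no continuity is needed. The following result is proved in Section \ref{app:1d}.

\begin{theorem}\label{th:1d}
Let $d=1$ and $D=(L,\infty)$, and assume only \A{H}\textup{(i)}. There is a simulable family $(Y,H,H')$, indexed by $(t,x)\in(0,T]\times[L,\infty)$, such that $|H|\leq C$, $|H'|\leq Ct^{-1/2}$ and
\[
P_tf(x)=\E[f(Y)H],\qquad\partial_xP_tf(x)=\E[f(Y)H']
\]
for all bounded measurable $f$.
\end{theorem}

\subsection{Formulas of every order}
Higher derivatives can be reduced to the two first order formulas. Only tangential derivatives and $\cL$ are moved across the semigroup, so no boundary term appears.

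\begin{theorem}\label{th:high}
Assume \A{H} and \A{D1}, with $a,b,\rho\in\mathscr C_b^\infty$ and their derivatives included in the data. For all multi-indices $\alpha,\beta$, one has $\partial_x^\alpha\partial_y^\beta p\in\bS(t^{-(|\alpha|+|\beta|)/2})$ on $(0,T]\times\overline D\times\overline D$. Consequently, there is a simulable family $(Y,H)$ such that
\[
\partial_x^\alpha\E[\partial^\beta f(X_t)\I_{\{\tau>t\}}]=\E[f(Y)H],\qquad|H|\leq C_{\alpha,\beta}\,t^{-(|\alpha|+|\beta|)/2},
\]
for all $f\in\mathscr C_b^{|\beta|}(\overline D)$ whose derivatives of order at most $|\beta|-2$ vanish on $\partial D$.
\end{theorem}

\begin{proof}
Write $\bS_n=\bS(t^{-n/2})$. Operators act on the first space variable. By the local Schauder theory up to the boundary \cite[Chapter IV]{LSU} and the bound $p\leq Ct^{-d/2}$, the function $p(\cdot,\cdot,y)$ is smooth on $(0,T]\times\overline D$, vanishes on $\partial D$, and satisfies
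\begin{equation}\label{schauder}
\partial_tp=\cL p,\qquad|\partial_x^\alpha p|\leq C_\alpha t^{-(d+|\alpha|)/2}.
\end{equation}

\emph{Step 1: The generator.} The semigroup property gives $\cL p(t)=p(t/2)\circ\cL p(t/2)$. Write $\cL$ in divergence form and integrate by parts once in the intermediate variable. The first factor vanishes on $\partial D$, and afterwards each factor carries at most one derivative. Theorems \ref{th:rep} and \ref{th:ibp} and \eqref{comp} give $\cL p\in\bS_2$.

\emph{Step 2: Reduction to tangential derivatives.} Let $\mathcal N=\mathfrak m^{-1}a\nabla\rho\cdot\nabla$. The vector fields $\mathcal V_0=\rho\mathcal N$ and $\mathcal V_i=\partial_i-(\partial_i\rho)\mathcal N$ are tangent to $\partial D$. Substituting $\partial_i=\mathcal V_i+(\partial_i\rho)\mathcal N$ shows that, up to first order terms, $\mathfrak m\mathcal N^2-2\cL$ is a combination of products $\mathcal V_i\mathcal V_j$ and $\mathcal N\mathcal V_i$. Vector fields commute up to terms of lower order. By induction on the number of factors $\mathcal N$, every $\partial^\alpha$ with $|\alpha|=n\geq2$ is therefore a combination, with explicit $\mathscr C_b^\infty$ coefficients, of the following operators: derivatives of order less than $n$; operators $\partial^{\alpha'}\cL$ with $|\alpha'|=n-2$; and operators $\partial_j\mathcal W$, where $\mathcal W$ is a product of $n-1$ of the fields $\mathcal V_i$.

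\emph{Step 3: Induction.} Let $n\geq2$ and assume that $\partial^\alpha p\in\bS_{|\alpha|}$ for $|\alpha|<n$. For $|\alpha'|=n-2$ we have $\partial^{\alpha'}\cL p(t)=\partial^{\alpha'}p(t/2)\circ\cL p(t/2)\in\bS_n$. Next, $\mathcal Wp$ vanishes on $\partial D$ and $(\partial_t-\cL)\mathcal Wp=[\mathcal W,\cL]p$. Duhamel's formula gives
\[
\partial_j\mathcal Wp(t)=\partial_jp(t/2)\circ\mathcal Wp(t/2)+\int_0^{t/2}\partial_jp(s)\circ[\mathcal W,\cL]p(t-s)\,ds,
\]
and the commutator has order at most $n$. Hence the vector $\mathsf U=(\partial^\alpha p)_{|\alpha|=n}$ solves
\[
\mathsf U=S+K\mathsf U,\qquad K\mathsf U(t)=\int_0^{t/2}R(s)\circ\mathsf U(t-s)\,ds,
\]
with $S\in\bS_n$ and a matrix kernel $R\in\bS_1$.

Consider the states $(t,x,\alpha)$, with parameter $y$, and $V=t^{-n/2}g(\kappa t,x-y)$. Draw $s$ with density $(2ts)^{-1/2}$ on $(0,t/2)$, the intermediate point as in \eqref{comp}, and the new multi-index uniformly, and use $\widehat R$ in place of $R$. The resulting weight satisfies $|w|V(\theta')\leq C\sqrt t\,V(\theta)$. By \eqref{schauder}, also $|K^j\mathsf U|\leq C(C\sqrt t)^jt^{-(d+n)/2}$. For $t$ below a fixed constant, we thus have $\mathsf U=\sum_jK^jS$, and Lemma \ref{lem:neu} gives the estimator $\mathsf W\widehat S(\Theta)$. Larger times follow by composition with $p$.

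\emph{Step 4: Conclusion.} Steps 1 to 3 apply equally to $\cL^*$ and give $\partial_y^\beta p\in\bS_{|\beta|}$. The first assertion follows from $\partial_x^\alpha\partial_y^\beta p(t)=\partial_x^\alpha p(t/2)\circ\partial_y^\beta p(t/2)$. For the second, integrate by parts $|\beta|$ times in $y$ and proceed as in Corollary \ref{cor:law}. The first boundary term vanishes because $\partial_x^\alpha p=0$ for $y\in\partial D$, and the others by the assumption on $f$.
\end{proof}

\section{Necessity of the assumptions}\label{sec:nec}

\subsection{The Dini condition}
Let $b=0$. For a modulus $\omega$, let $\mathscr A_\omega$ be the class of symmetric $a\in\mathscr C_b^\infty(\R^d)$ with $\frac12I\leq a\leq\frac32I$ and $|a(y)-a(z)|\leq\omega(|y-z|)$. Write $P_t^a$ for the killed semigroup.

We now allow much more general algorithms. A \emph{scheme} receives $t$ and a random seed whose law does not depend on $a$. It chooses points $z_1,z_2,\dots$ adaptively, and learns the values of $a$ and of all its derivatives at these points. After $N<\infty$ such queries it returns $(Y,H)$. Its decisions are arbitrary measurable functions of $t$, the seed and the previous answers.

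\begin{theorem}\label{th:nec}
Let $d\geq2$, let $D$ be any open set and $x\in D$. Let $\omega$ be a modulus that is not Dini. If a scheme satisfies $\E[f(Y)H]=P^a_tf(x)$ for all $a\in\mathscr A_\omega$, $t\in(0,T]$ and $f\in\mathscr C_c(D)$, then
\[
M:=\sup_{a\in\mathscr A_\omega}\int_0^T\E[\,|H|N\,]\,dt=\infty .
\]
\end{theorem}

The proof hides independent signs in small cubes, a standard device in information-based complexity \cite{TWW}. The test functions are modeled on the classical function $(y_1^2-y_2^2)\log|y|$, whose Laplacian is bounded although its Hessian is not.

\begin{proof}
Assume that $M<\infty$. We use two large integers $q$ and $J$. All constants are independent of them.

\emph{Step 1: A random coefficient.} Let $Q_0$ be a cube centered at $x$, whose side is a power of $2$ and whose closed double lies in $D$. Let $\tau_0$ be its exit time. Uniformly in $\frac12I\leq a\leq\frac32I$, Doob's inequality gives $\E[T\wedge\tau_0]\geq2c_1>0$, and Krylov's estimate \cite[Section 2.2]{Kr} gives $\E\int_0^{\tau_0}\I_B(X_t)dt\leq C|B|^{1/d}$ for Borel sets $B$. Fix $\phi\in\mathscr C_c^\infty((-\frac12,\frac12)^d)$ with $0\leq\phi\leq1$, equal to $1$ on a sufficiently large part of the unit cube.

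For $j\geq1$, set $K_j=q^j$, $r_j=2^{-K_j}$ and $R_j=r_j^{(d+1)/(d+2)}$. Divide $Q_0$ into a family $\mathcal Q_j$ of cubes $Q$ with side $r_j$ and center $y_Q$, and let $\phi_Q=\phi((\cdot-y_Q)/r_j)$. By the choice of $\phi$,
\begin{equation}\label{occ}
\int_0^TP_t^a\Big(\sum_{Q\in\mathcal Q_j}\phi_Q\Big)(x)\,dt\geq c_1\qquad\text{for all }j\text{ and }a\in\mathscr A_\omega .
\end{equation}

Let $\omega_j=\omega(r_j)\wedge K_j^{-1}$. As $\omega$ is not Dini, Cauchy's condensation test gives $\sum K_j\omega(r_j)=\infty$, and hence $\sum K_j\omega_j=\infty$. Since $\sum_{i\leq j}K_i\leq2K_j$, it follows that $\sum K_j(\omega_j-\omega_{j+1})=\infty$. For a small constant $c_0\leq1$, put $\eps_j=c_0(\omega_j-\omega_{j+1})$ if $j\leq J$ and this number is at least $r_j^{1/2}$, and $\eps_j=0$ otherwise. Then $\eps_jK_j\leq1$ and $\sum\eps_j\leq\frac12$. Because $\sum K_jr_j^{1/2}<\infty$, we have for each $q$
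\begin{equation}\label{Sigma}
\Sigma:=\sum_j\eps_jK_j\longrightarrow\infty\qquad\text{as }J\to\infty .
\end{equation}
With independent uniform signs $\xi_Q$, and $\mathsf e_1$ the first basis vector, define
\[
\varphi_j=\eps_j\sum_{Q\in\mathcal Q_j}\xi_Q\phi_Q,\qquad\varphi=\sum_j\varphi_j,\qquad\varphi_{<j}=\sum_{i<j}\varphi_i,\qquad a=I+\varphi\,\mathsf e_1\otimes\mathsf e_1 .
\]

We check that $a\in\mathscr A_\omega$. For $h=|y-z|$, we have $|\varphi(y)-\varphi(z)|\leq C\sum_j\eps_j(1\wedge h/r_j)$. The indices with $r_j\leq h$ contribute at most $c_0\omega(h)$ to the sum, by telescoping. Let $j$ be the largest index, if any, with $r_j>h$ and $\eps_j\neq0$. Then $\sum_{i<j}\eps_i/r_i\leq r_j^{-1/2}\leq\eps_j/r_j$. The remaining indices therefore contribute at most $2h\eps_j/r_j\leq2c_0\omega(h)$. It suffices to take $c_0$ small.

\emph{Step 2: Test functions.} Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $Q\in\mathcal Q_j$, $j\leq J$, let
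\[
\chi_Q(y)=K_j\,\chi\Big(\frac{\log(|y-y_Q|/r_j)}{\log(R_j/r_j)}\Big),\qquad u_Q(y)=\chi_Q(y)\big[(y-y_Q)_1^2-(1+\varphi_{<j}(y_Q))(y-y_Q)_2^2\big].
\]
For $q$ large, $\chi_Q=K_j$ on $Q$, and $\chi_Q$ is supported in $\overline B(y_Q,R_j)\subset D$. As $\log(R_j/r_j)$ is proportional to $K_j$, we have $|\nabla^i\chi_Q|\leq C|y-y_Q|^{-i}$ for $i=1,2$. Put $\varphi^Q=\varphi-\eps_j\xi_Q\phi_Q$ and $f_Q=\Delta u_Q+\varphi^Q\partial_1^2u_Q$. The function $f_Q$ does not depend on $\xi_Q$, and
\begin{equation}\label{fQ}
a:\nabla^2u_Q=f_Q+2\eps_jK_j\xi_Q\phi_Q,\qquad\big|f_Q-2\chi_Q\,(\varphi^Q-\varphi_{<j}(y_Q))\big|\leq C\I_{Q^c}.
\end{equation}
The Lipschitz constant of $\varphi_{<j}$ is at most $Cr_j^{-1/2}$, and $R_j\leq r_j^{3/4}$. The part of level $j$ in $\varphi^Q$ vanishes on $Q$ and is bounded by $1/K_j$. Consequently, for every $z\in\operatorname{supp}\phi_Q$ and every $y$,
\[
|f_Q(y)|\leq C\I_{\{cr_j\leq|y-z|\leq2R_j\}}+CK_j\Big(r_j^{1/4}+\sum_{i>j}\eps_i\Big).
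\]
For $q$ large, the intervals $[cr_j,2R_j]$ are disjoint. Moreover $\sum_jK_j\sum_{i>j}\eps_i\leq2\Sigma/q$. A point $z$ lies in at most one support at each level, so that
\begin{equation}\label{charge}
\sum_{Q:\,z\in\operatorname{supp}\phi_Q}|f_Q(y)|\leq C(1+\Sigma/q)\qquad\text{for all }y,z .
\end{equation}

\emph{Step 3: The contradiction.} Let $\mathbf E$ be the expectation over the signs and the seed. Changing $\xi_Q$ preserves the event that no query falls in $\operatorname{supp}\phi_Q$, and leaves $Hf_Q(Y)$ unchanged on it. This event therefore contributes $0$ to $\mathbf E[\xi_QHf_Q(Y)]=\mathbf E[\xi_QP_t^af_Q(x)]$. Summing \eqref{charge} over the queries gives
\begin{equation}\label{query}
\Big|\int_0^T\mathbf E\sum_Q\xi_QP^a_tf_Q(x)\,dt\Big|\leq CM(1+\Sigma/q).
\end{equation}
On the other hand, $u=\sum_Q\xi_Qu_Q\in\mathscr C_c^\infty(D)$ satisfies $|u|\leq C\sum_jK_jR_j^2(R_j/r_j)^d=C\sum_jK_jr_j\leq C$. By It\^o's formula,
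\[
\int_0^TP^a_t(a:\nabla^2u)(x)\,dt=2(P^a_Tu(x)-u(x))\leq C .
\]
Combining this with \eqref{fQ}, \eqref{occ} and \eqref{query}, we find $2c_1\Sigma\leq C+CM(1+\Sigma/q)$. Choose $q>CM/c_1$ and let $J\to\infty$. This contradicts \eqref{Sigma}.
\end{proof}

\begin{corol}\label{cor:iff}
Let $d\geq2$, let $D\neq\R^d$ be nonempty and satisfy \A{D0}, and let $\omega$ be a modulus. Each of the conclusions of Corollary \ref{cor:law} and Theorem \ref{th:bel} holds uniformly over $\mathscr A_\omega$, for some $\gamma>0$, if and only if $\omega$ is Dini.
\end{corol}
\begin{proof}
Only the necessity for Theorem \ref{th:bel} remains to be seen. Fix $x\in D$ and a nearest boundary point $x_0$. Each $a\in\mathscr A_\omega$ is smooth, so $P^a_tf$ tends to $0$ at $x_0$ by Theorem \ref{th:rep}. Apply the BEL algorithm at a uniform point of the segment $(x_0,x)$, and take the scalar product of its weight with $x-x_0$. Since $h_t^{\gamma-1}$ is integrable on the segment, this is a scheme for $P_t^af(x)$ with $\E[|H|N]\leq Ct^{-1/2}$. By Theorem \ref{th:nec}, $\omega$ is Dini.
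\end{proof}

\begin{remark}
Theorem \ref{th:nec} applies to $D=\R^d$ and $H=1$. Exact sampling with bounded expected cost, obtained in \cite{BJL} for $\mathscr C^1_b$ coefficients, is thus impossible on $\mathscr A_\omega$ when $d\geq2$ and $\omega$ is not Dini.
\end{remark}

\subsection{The domain}
A variant of the classical crushed ice example shows that some assumption on $D$ is needed.

\begin{prop}
Let $d\geq2$, $a=I$, $b=0$, $x=0$ and $t,M>0$. No algorithm that learns $D$ through $N$ evaluations of $\delta$ satisfies $\E H=\P(\tau>t)$, $|H|\leq M$ and $\E N\leq M$ for all open sets $D\ni0$.
\end{prop}
\begin{proof}
Let $D_0$ be the complement of the polar set $\eps(\mathbb Z+\frac12)^d$, so that $\P(\tau>t)=1$ for $D_0$. Form $D_1$ by replacing each lattice point, independently with probability $u$, by the closed ball of radius $\eps/4$ around it. A value of $\delta$ depends on the state of at most $C$ lattice points. With the same seed, the runs on $D_0$ and $D_1$ therefore differ with probability at most $CuM$. The averaged survival probability in $D_1$ is thus at least $1-2CuM^2\geq\frac12$, for a small fixed $u$. As $\eps\downarrow0$, the positions at times $it/n$, $1\leq i\leq n$, asymptotically lie in distinct cells and are independent and uniform modulo the lattice. The upper limit of the averaged survival probability is thus at most $(1-cu)^n$ for every $n$, a contradiction.
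\end{proof}

\section{Some Conclusions}
Both IBP formulas of \cite{FKL} have counterparts with bounded weights in every dimension, without a reflection principle for the domain. For the marginal law and the BEL formula, Corollary \ref{cor:iff} and Theorem \ref{th:1d} identify exactly which moduli of continuity are allowed. We do not claim that \A{H*} is the weakest assumption for Theorem \ref{th:ibp}. Our weights are signed, so they do not provide exact samples of the killed process. We have also not tried to control the growth of the constants with $d$ and $T$, and the practical performance of the estimators remains to be studied.

\section{Appendix}

Throughout Sections \ref{app:smooth} to \ref{app:rough}, $t\leq1$ and $\xi=|x-y|/\sqrt t$. The operator $\cL$ may contain a bounded potential, and the constants do not depend on $t_0$. We write $\Omega=\int_0^{t_0}k(s)ds$ and assume $\Omega\leq1$.

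\subsection{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}
In this proof $h_t$ stands for the comparable function $1\wedge(\rho/\sqrt t)$.

\emph{Step 1: The error kernel.} Let $\Gamma=\Gamma_{a(y)}(t,x-y)$ and $\lambda=2\rho(y)/(t\,\mathfrak m(y))$, so that $Z=\Gamma(1-e^{-\lambda\rho(x)})$. Differentiation gives
\[
\Phi=(1-e^{-\lambda\rho(x)})(\cL_x-\partial_t)\Gamma+\lambda e^{-\lambda\rho(x)}\,\Gamma\,\Big(\tfrac12a:\nabla^2\rho(x)+b\cdot\nabla\rho(x)+\frac{\mathcal R}t\Big),
\]
where
\[
\mathcal R=\rho(x)-\rho(y)\frac{(a\nabla\rho\cdot\nabla\rho)(x)}{\mathfrak m(y)}-a(x)a(y)^{-1}(x-y)\cdot\nabla\rho(x).
\]
Comparing $\mathcal R$ with the Taylor remainder $\rho(x)-\rho(y)-(x-y)\cdot\nabla\rho(x)$, we get
\[
|\mathcal R|\leq C(|x-y|+\rho(y))\,\omega(|x-y|)+C\rho(y)^3 .
\]
Since $\partial_t\Gamma=\frac12a(y):\nabla^2\Gamma$, we also have $|(\cL_x-\partial_t)\Gamma|\leq Ck(t)(1+\xi)^3\Gamma$.

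Put $u=\rho(x)/\sqrt t$ and $v=\rho(y)/\sqrt t$. Then $|u-v|\leq C\xi$ and $cuv\leq\lambda\rho(x)\leq Cuv$. It follows that
\[
1-e^{-\lambda\rho(x)}\leq C(1+\xi)h_t(x)h_t(y),\qquad\lambda\leq Ct^{-1/2}(1+v)h_t(y),\qquad u^2+v^2\leq C(\xi^2+\lambda\rho(x)).
\]
By the last inequality, the product of $e^{-\lambda\rho(x)}\Gamma$ and any fixed polynomial in $u,v,\xi$ is at most $Cg(4\Lambda t,x-y)$. We obtain $Z\leq Ch_t(x)h_t(y)g_t(x-y)$, $|\nabla_xZ|\leq CV$ and
\begin{equation}\label{Phis}
|\Phi(t,x,y)|\leq C\Big(k(t)+\frac{\omega(\rho(x))}{\sqrt t\,\rho(x)}\I_{\{\rho(x)<\sqrt t\}}\Big)h_t(y)\,g(4\Lambda t,x-y).
\end{equation}
This proves (A2) and the local bounds in (A1). The limit in (A1) follows from the continuity of $a$, since $\lambda\rho(x)\to\infty$ on compact sets.

\emph{Step 2: Contraction.} We claim that
\begin{equation}\label{dom}
V(t-s,x,z)|\Phi(s,z,y)|\leq CV(t,x,y)(k(s)+k(t-s))\mathfrak b_s(z).
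\end{equation}
Let first $s\leq t/2$, so that $t-s$ is comparable with $t$. We have $h_s(y)\leq\sqrt{t/s}\,h_t(y)$ and $h_t(z)\leq h_t(y)+C|z-y|/\sqrt t$. Hence
\[
h_t(z)h_s(y)\leq C\Big(1+\frac{|z-y|}{\sqrt s}\Big)h_t(y),\qquad h_t(z)\frac{\omega(\rho(z))}{\sqrt s\,\rho(z)}\I_{\{\rho(z)<\sqrt s\}}h_s(y)\leq k(s)h_t(y).
\]
Together with \eqref{Phis} this gives \eqref{dom}, the polynomial factor being absorbed when $g(4\Lambda s,\cdot)$ is replaced by $g_s$.

Let now $s>t/2$ and $s'=t-s$. Then $h_s(y)\leq\sqrt2h_t(y)$. Both $\sqrt s\,k(s)$ and $h_{s'}(z)\omega(\rho(z))/\rho(z)$ are at most $\omega(\sqrt{s'})/\sqrt{s'}=\sqrt{s'}\,k(s')$. This gives \eqref{dom} again.

Thus (A3) holds with $k_y=k/\Omega$, and $V*|\Phi|\leq2C\Omega V$. For small $t_0$, (A4) holds with $m=1$. The point $x$ played no role in this step, so it may belong to $\overline D$.\qed

\medskip
For this parametrix the weight \eqref{step} satisfies $|w|V(\theta')\leq2C\Omega V(\theta)$. No Bernoulli factory is then needed, and \eqref{weight} is an explicit product along the chain.

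\subsection{Estimates for killed Brownian motion}
Assume \A{D0}. Let $B$ be a Brownian motion with covariance $A\in\cA$. Here and in Section \ref{app:rough}, $\tau$ is its exit time from $D$, and $p^A$, $P^A_t$ are its killed density and semigroup.

\begin{lem}\label{lem:bm}
There is $\alpha=\alpha(d,\Lambda,\eta)\in(0,\frac12]$ such that, for $t\leq1$, $u\in[t/2,t]$, $y,z\in D$, $\ell=\ell_t$ and $\zeta=\tau\wedge2t$,
\begin{gather}
\E_y\int_0^\zeta\ell(B_s)^{\alpha-2}ds\leq C\ell(y)^\alpha,\label{bm1}\\
p^A(u,y,z)\leq Ch_t(z)^\alpha g(2\Lambda u,y-z),\label{bm2}\\
\E_y[\ell(B_u)^{\alpha-2};\tau>u]\leq Ct^{\alpha/2-1}.\label{bm3}
\end{gather}
\end{lem}
\begin{proof}
For every stopping time $S$, we have on $\{S<\zeta\}$
\begin{equation}\label{die}
\P(\zeta\leq S+2\ell(B_S)^2\mid\mathcal F_S)\geq\eta .
\end{equation}
This follows from \A{D0} if $\delta(B_S)\leq\sqrt t$, and from $\zeta\leq2t$ otherwise. Choose $M\geq2$ with $\P(\sup_{s\leq2}|B_s-B_0|\geq M-1)\leq\eta/2$ for all $A$. Divide time into stages. A stage starting at $S$ ends when the time $2\ell(B_S)^2$ has elapsed or $B$ has moved by $(M-1)\ell(B_S)$. Each stage reaches $\zeta$ with conditional probability at least $\eta/2$. The first $j$ stages last at most $M^{2j}\ell(y)^2$, and $\ell(B)\leq M^j\ell(y)$ during them. Hence, for some $\alpha\in(0,\frac12]$ and all $\lambda>0$,
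\begin{equation}\label{tail}
\P_y\Big(\sqrt\zeta\vee\sup_{s\leq\zeta}\ell(B_s)\geq\lambda\ell(y)\Big)\leq C\lambda^{-2\alpha}.
\end{equation}

The layer $\{2^{j-1}<\ell/\ell(y)\leq2^j\}$, $j\in\mathbb Z$, is therefore reached before $\zeta$ with probability at most $C(1\wedge2^{-2\alpha j})$. Once it is reached, repeated use of \eqref{die} bounds the expected time spent in it by $2\cdot4^j\ell(y)^2/\eta$. Summing over $j$ gives \eqref{bm1}.

By the semigroup property, symmetry and \eqref{tail}, $p^A(u,y,z)\leq Cu^{-d/2}\P_z(\tau>u/2)\leq Cu^{-d/2}h_t(z)^{2\alpha}$. The geometric mean of this bound and $p^A\leq Cg(\Lambda u,y-z)$ is \eqref{bm2}.

Finally, let $f=\ell^{\alpha-2}$. Write $P^A_uf=\frac4t\int_0^{t/4}P^A_{u-s}P^A_sf\,ds$ and bound the kernel of $P^A_{u-s}$ by $Cg(\Lambda t,\cdot)$. Then \eqref{bm1} gives $P_u^Af\leq Ct^{-1}\sup\ell^\alpha$, which is \eqref{bm3}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rough}}\label{app:rough}
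Let $q=\alpha/(\alpha-\gamma)$. We fix $\gamma\in(0,\alpha)$ so small that
\begin{equation}\label{gamma}
q(1+\gamma)<\tfrac32,\qquad\beta_1:=\tfrac q2-\tfrac{(q-1)d}2>0,\qquad\beta_2:=q\gamma+\tfrac{(q-1)d}2<\tfrac\alpha2 .
\end{equation}
The point $x$ is a parameter, and we write $V_i=v_ig_t(x-y)$.

\emph{Step 1: Pointwise bounds.} The kernels $Z(s,z,y)$ and $\Phi(s,z,y)$ vanish outside the box
\begin{equation}\label{box}
s\leq r(y)^2,\qquad|z-y|\leq r(y)/2,
\end{equation}
on which $\frac12\leq r(z)/r(y)\leq\frac32$. We have $(v-2C_0r^{-d})_+\leq F_r(v)\leq v$ and $|F_r'|+|vF_r''|+|v^2F_r'''|\leq C$. This gives the limit in (A1), and
\begin{equation}\label{Zr}
|\nabla_z^iZ(s,z,y)|\leq Cs^{-i/2}g(2\Lambda s,z-y)\I_{\{s\leq r(y)^2\}},\qquad i=0,1,2 .
\end{equation}
In view of \eqref{box}, $\ell_t(x)^{-1}Z+|\nabla_xZ|\leq CV_1$.

For the upper bound on $V$, note that $h_t(x)=1\wedge\vartheta^{-1/2}$ and $h_t(y)=1\wedge(R\vartheta^{-1/2})$. If $\vartheta\leq1$, then $R\leq1+\xi$, and $v_1+v_2\leq2(1+\xi)t^{-1/2}(1\wedge R)^\gamma$. If $\vartheta\geq1$, then $R\vartheta^{-1/2}\leq1+\xi$, and $v_1\leq v_2\leq(1+\xi)r(x)^{-1}h_t(x)^\gamma h_t(y)^\gamma$. This proves (A2).

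For $A\in\cA$ and $r>0$, define
\[
\Pi_{A,r}=(\tfrac12A:\nabla^2-\partial_s)F_r(\Gamma_A)=\tfrac12F_r''(\Gamma_A)\,A\nabla\Gamma_A\cdot\nabla\Gamma_A\geq0,\qquad j_r(s)=r^{-1/2}s^{-3/4}\I_{\{s\leq r^2\}}.
\]
On the support of $\Pi_{A,r}$ we have $\Gamma_A\leq(2C_0r^{-d}\Gamma_A)^{1/2}\leq C(s/r^2)^{d/4}g(2\Lambda s,\cdot)$. Therefore $\Pi_{A,r}+|\partial_A\Pi_{A,r}|\leq Cj_r(s)g_s$. With \eqref{Zr}, it follows that for every $A\in\cA$
\begin{equation}\label{Phir}
|\Phi(s,z,y)|\leq\Pi_{A,r(y)}(s,z-y)+C\big(|a(y)-A|\,j_{r(y)}(s)+k(s)\big)g_s(z-y).
\end{equation}
This completes (A1).

On the box \eqref{box}, each $v\in\{v_1,v_2,V^\sharp\}$ satisfies
\begin{equation}\label{slow}
v(t-s,z)\leq C\sqrt{t/(t-s)}\;v(t,y).
\end{equation}
For $v_1$ and $v_2$, this holds because $\sqrt t\,v_i$ is nondecreasing in $t$. For $V^\sharp$, distinguish $t\leq2r(y)^2$, where $h_t(y)\geq c$, from $t>2r(y)^2$, where $t-s\geq t/2$. Moreover, for $\mathsf k\in\{k,j_r\}$ the function $\sqrt s\,\mathsf k(s)$ is nonincreasing, so that
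\begin{equation}\label{sym}
\mathsf k(s)\sqrt{t/(t-s)}\leq\sqrt2\,(\mathsf k(s)+\mathsf k(t-s)).
\end{equation}
This proves (A3) for $V$ and $V^\sharp$, with $k_y=k/(2\Omega)+j_{r(y)}/8$.

It remains to prove (A4). We first treat the frozen operator
\[
K_AF(t,y)=\int_0^t\!\int F(t-s,z)\,\Pi_{A,r(y)}(s,z-y)\,dz\,ds .
\]
Let $\chi(t,y)=1\wedge(t/r(y)^2)$. By \eqref{slow} and \eqref{sym}, $K_AF\leq C\chi^{1/4}F$ for $F\in\{V_1,V_2,V^\sharp\}$. On the box, $\chi(t-s,z)\leq4\chi(t,y)$. Since also $\chi v_1=(1\wedge\vartheta R^{-2})v_1\leq v_2$, we get
\begin{equation}\label{four}
K_A^4V\leq CV_2,\qquad K_A^4V^\sharp\leq C\chi V^\sharp .
\end{equation}

\emph{Step 2: The frozen walk.} For $B_0=0$ and $l>0$, let $S^l=\inf\{s>0:\Gamma_A(s,B_s)\leq l\}$. Given $B_u=z$, the process $1/\Gamma_A(s,B_s)$, read backward from $s=u$, is a positive continuous local martingale. It tends to $0$ as $s\downarrow0$, by the law of the iterated logarithm. Doob's maximal identity gives the classical formula
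\[
\P(B_u\in dz,\ S^l>u)=(\Gamma_A(u,z)-l)_+\,dz .
\]
Take $l=C_0Ur^{-d}$ with $U$ independent of $B$, and call the resulting time $S$. The density becomes $F_r(\Gamma_A)$, and It\^o's formula shows that $(S,B_S)$ has density $\Pi_{A,r}$. Moreover $|B|\leq r/2$ up to time $S$, and $\P(S>cr^2)=\int F_r(\Gamma_A(cr^2,z))dz\geq\frac12$ for a small $c$.

Now start $B$ at $y$ and repeat this construction, each time with the radius $r(\cdot)$ at the current position and a new copy of $U$. We obtain stopping times $0=S_0<S_1<\dots<\tau$ of an enlarged filtration such that
\[
K_A^nF(t,y)=\E_y[F(t-S_n,B_{S_n});S_n<t].
\]
Fix $t_1\leq t_0$, let $\ell=\ell_{t_1}\leq r$, and consider states with $t\leq t_1$. On $\{S_n<t\}$, the next step lasts at least $c\ell(B_{S_n})^2$ with conditional probability at least $\frac12$, and $\ell(B)\leq\frac32\ell(B_{S_n})$ during it. Hence \eqref{bm1}, applied at time $t_1$, gives $G:=\sum_nK_A^n\ell^\alpha\leq C\ell^\alpha$. Then $K_AG=G-\ell^\alpha\leq(1-1/C)G$, so $K_A^n\ell^\alpha/\ell^\alpha$ decays geometrically. By H\"older's inequality, there is $\varrho<1$ such that for every $\psi\geq0$
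\begin{equation}\label{holder}
K_A^n(\ell^\gamma\psi^{1/q})\leq C\varrho^n\ell^\gamma\,(K_A^n\psi)^{1/q}.
\end{equation}
We shall bound $K_A^n\psi(t,y)$ by splitting according to the events
\[
E_\varsigma=\{t-\varsigma\leq S_n<t-\varsigma/2\}\subset\{\tau>t-\varsigma\},\qquad\varsigma\in\{t,t/2,t/4,\dots\}.
\]

\emph{Step 3: The function $V$.} Take $t_1=t_0$, so that $\ell=r$. Then $V_2=r(y)^\gamma\psi^{1/q}$ with $\psi(t,y)=\mu(t)g(\kappa t,x-y)$. Here $\kappa=8\Lambda/q\geq4\Lambda$, and $\mu(t)$ equals $\vartheta^{\beta_1}\wedge\vartheta^{-\beta_2}$ up to a factor depending only on $x$. Since $\kappa\geq\Lambda$, the process $\exp(-|x-B_s|^2/(2\kappa(t-s)))$ is a bounded supermartingale on $[0,t)$. Optional stopping gives
\[
\E_y[\psi(t-S_n,B_{S_n});E_\varsigma]\leq C\mu(\varsigma)\,\E_y[g(\kappa\varsigma,x-B_{t-\varsigma});\tau>t-\varsigma].
\]
For $\varsigma=t$ this is $C\psi(t,y)$. For $\varsigma\leq t/2$ we use \eqref{bm2} with $u=t-\varsigma$, and $h_t(z)\leq h_t(x)+|z-x|/\sqrt t$. The measure $g(2\Lambda u,y-z)g(\kappa\varsigma,x-z)dz$ has mass $g(2\Lambda u+\kappa\varsigma,x-y)$, where $\Lambda t\leq2\Lambda u+\kappa\varsigma\leq\frac34\kappa t$. After normalization, it gives $|z-x|$ a mean of at most $C\sqrt\varsigma(1+\xi)$. By Jensen's inequality, the contribution of $E_\varsigma$ is thus at most
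\[
C\mu(\varsigma)\big(h_t(x)+\sqrt{\varsigma/t}\,\big)^\alpha g(\kappa t,x-y).
\]
If $t\leq r(x)^2$, the sum over $\varsigma$ is at most $C\psi(t,y)$, because $\beta_1>0$. Let $t>r(x)^2$. The terms with $\varsigma\geq r(x)^2$ are at most $C(\varsigma/t)^{\alpha/2-\beta_2}\psi(t,y)$, and the others add up to at most $C\vartheta^{\beta_2-\alpha/2}\psi(t,y)$. By \eqref{gamma}, $K_A^n\psi\leq C\psi$ in all cases. With \eqref{four} and \eqref{holder}, we obtain $K_A^{n+4}V\leq C\varrho^nV$.

\emph{Step 4: The function $V^\sharp$.} Fix the initial state $(t,y)$ and take $t_1=t$. For $s\leq t$,
\[
(\chi V^\sharp)(s,z)\leq C\ell(z)^\gamma\psi(s,z)^{1/q},\qquad\psi(s,z):=s^{-q(1+\gamma)/2}\big(1+\ell(z)/\sqrt s\big)^{-2}.
\]
The event $E_t$ contributes at most $Ct^{-q(1+\gamma)/2}$ to $K_A^n\psi(t,y)$. For $\varsigma\leq t/2$, let $\Xi=\sup_{s\leq\varsigma}|B_{t-\varsigma+s}-B_{t-\varsigma}|/\sqrt\varsigma$, which is independent of the past at time $t-\varsigma$. As $\ell$ is $1$-Lipschitz, we have on $E_\varsigma$
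\[
\psi(t-S_n,B_{S_n})\leq C\varsigma^{-q(1+\gamma)/2}(1+\Xi)^2\big(\ell(B_{t-\varsigma})/\sqrt\varsigma\big)^{\alpha-2}.
\]
By \eqref{bm3}, this event contributes at most $C\varsigma^{-q(1+\gamma)/2}(\varsigma/t)^{1-\alpha/2}$. By \eqref{gamma} the sum over $\varsigma$ converges, and $K_A^n\psi(t,y)\leq Ct^{-q(1+\gamma)/2}$. With \eqref{four} and \eqref{holder}, we obtain $K_A^{n+4}V^\sharp\leq C\varrho^nV^\sharp$.

\emph{Step 5: Variable coefficients.} Let $F\in\{V,V^\sharp\}$. By Steps 1, 3 and 4, there are $C_1$ and $m$, independent of $A$ and $t_0$, such that $K_AF\leq C_1F$ and $K_A^mF\leq F/8$. Fix $(t,y)$ and take $A=a(y)$. In $m$ steps from $y$, only points within distance $m\sqrt{t_0}$ of $y$ are visited. At such points, \eqref{Phir}, \eqref{slow} and \eqref{sym} show that $|\Phi|$ is bounded by the kernel of $K_A+K'$, where $K'$ is positive and
\[
K'F\leq\eps F,\qquad\eps=C\big(\omega(m\sqrt{t_0})+\Omega\big).
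\]
Expanding $(K_A+K')^m$ gives $(F*|\Phi|^{*m})(t,y)\leq\big(\frac18+(C_1+\eps)^m-C_1^m\big)F(t,y)$. For $t_0$ small enough this is (A4).\qed

\subsection{Proof of Theorem \ref{th:1d}}\label{app:1d}
We apply the method of continuity to the resolvent. Averaging the estimator after each step allows us to keep the step size fixed.

\emph{Step 1: A priori bounds.} Let $\theta\in[0,1]$ and $\mu_\theta=1-\theta+\theta/a$. Let $|\arg\lambda|\leq3\pi/4$, $|\lambda|\geq\lambda_0$ and $\varkappa=|\lambda|^{1/2}$. On $H_0^1(D)$ consider
\[
\mathcal E(u,v)=\int_D\Big(\tfrac12u'\bar v'-\theta\frac ba\,u'\bar v+\lambda\mu_\theta u\bar v\Big),\qquad\|v\|_\varkappa^2=\|v'\|_2^2+\varkappa^2\|v\|_2^2\geq\varkappa\|v\|_\infty^2 .
\]
For a large constant $\lambda_0$, $\operatorname{Re}(e^{-i\arg(\lambda)/2}\mathcal E(v,v))\geq c\|v\|_\varkappa^2$. By the Lax-Milgram lemma there is $G=G^\theta_\lambda(\cdot,y)$, holomorphic in $\lambda$, with $\mathcal E(G,v)=\bar v(y)$ for all $v$.

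We use the exponential weights of Combes and Thomas. For a small constant $c_1$, the same coercivity holds for $\mathcal E(e^{-\psi}v,e^\psi v)$ whenever $\psi$ is bounded and $|\psi'|\leq2c_1\varkappa$. With $\psi=2c_1\varkappa(|\cdot-y|\wedge n)$ and $v=e^\psi G$, we get $c\|v\|_\varkappa^2\leq|v(y)|$. Hence $\|v\|_\infty+\|v\|_\varkappa^2\leq C/\varkappa$, uniformly in $n$. On an interval of length $1/\varkappa$ containing $x$, the mean of $|G'|$ is thus at most $Ce^{-2c_1\varkappa|x-y|}$. So is the total variation of $G'$, by the equation $\frac12G''=\lambda\mu_\theta G-\theta(b/a)G'-\delta_y$, where $\delta_y$ is the Dirac mass. The vector $\mathbf G^\theta=(\varkappa G^\theta_\lambda,\partial_xG^\theta_\lambda)$ therefore satisfies, uniformly in $\theta$,
\begin{equation}\label{green}
|\mathbf G^\theta(x,y)|\leq Ce^{-2c_1\varkappa|x-y|}.
\end{equation}

\emph{Step 2: Continuation.} With the bounded vector $\mathbf e=(\lambda\varkappa^{-2}(1-1/a),\,b/(a\varkappa))$, the resolvent identity reads
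\[
\mathbf G^{\theta+\eps}(x,y)=\mathbf G^\theta(x,y)+\eps\varkappa\int_D\mathbf G^\theta(x,z)\,\big(\mathbf e(z)\cdot\mathbf G^{\theta+\eps}(z,y)\big)\,dz .
\]
Suppose that $\mathbf G^\theta$ has a simulable unbiased estimator bounded by $C'e^{-2c'\varkappa|x-y|}$, with $c'\leq c_1$. This is true for $\theta=0$, where $G$ is explicit. By \eqref{green}, the average of $n$ independent copies has mean modulus at most $Ce^{-2c_1\varkappa|x-y|}+C'n^{-1/2}e^{-2c'\varkappa|x-y|}$.

Use this average for $\mathbf G^\theta(x,z)$, draw $z$ from the density $\frac12c'\varkappa e^{-c'\varkappa|z-x|}$, and choose one of the two components uniformly. With $V=e^{-c'\varkappa|x-y|}$, the weight multiplied by the ratio of the values of $V$ is bounded, and its mean modulus is at most $C\eps(1+C'n^{-1/2}/c')$. Here $C$ does not depend on $C'$ or $c'$. Fix once and for all $\eps\leq1/(8C)$ with $1/\eps$ an integer, and take $n\geq(C'/c')^2$. Lemma \ref{lem:neu} applies with $m=1$, and the series converges to $\mathbf G^{\theta+\eps}$ by \eqref{green}. Thus the induction hypothesis holds at $\theta+\eps$, with $c'/2$ in place of $c'$. After $1/\eps$ steps, we have a simulable unbiased estimator of $\mathbf G^1$ bounded by $Ce^{-c\varkappa|x-y|}$.

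\emph{Step 3: Inversion.} Let $u_\lambda(x)=\int G^1_\lambda(x,y)f(y)a(y)^{-1}dy$. For $f\in\mathscr C_c(D)$, this function belongs to $H^2\cap H_0^1$ and solves $(\lambda-\cL)u_\lambda=f$. For real $\lambda$, the It\^o-Krylov formula gives $u_\lambda=\int_0^\infty e^{-\lambda t}P_tf\,dt$. As $u_\lambda$ is holomorphic and $|u_\lambda|\leq C\|f\|_\infty/|\lambda|$, Laplace inversion yields
\[
P_tf(x)=\frac1{2\pi i}\int e^{\lambda t}u_\lambda(x)\,d\lambda\qquad\text{along}\qquad\lambda=2\lambda_0+t^{-1}+se^{\pm3\pi i/4},\quad s\geq0 .
\]
Both sides are finite measures acting on $f$, so the identity extends to bounded measurable $f$. By \eqref{green} it can be differentiated in $x$ under the integral. On the contour, $\varkappa^2\geq c/t$ and $|e^{\lambda t}|\leq Ce^{-st/\sqrt2}$. Draw the sign uniformly, $s$ from the exponential law of rate $t/\sqrt2$, and $Y$ from the density $\frac12c\varkappa e^{-c\varkappa|\cdot-x|}$. Insert the estimator of Step 2, divide by these densities and take real parts. The resulting weights satisfy $|H|\leq C/(t\varkappa^2)\leq C$ and $|H'|\leq C/(t\varkappa)\leq Ct^{-1/2}$.\qed

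\end{document}
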